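\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\spt{\operatorname{spt}}
\def\tr{\operatorname{tr}}
\subjclass{53A07, 49Q15}

\begin{document}
\title[Minimal graphs with 2-dilation less than two]{Minimal graphs of arbitrary codimension with $2$-dilation less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an entire minimal graph of dimension $n\le7$ and arbitrary codimension is flat if its 2-dilation is bounded by a constant $\La<2$. The slope may be unbounded. We also obtain an interior curvature estimate and, in every dimension, the bound $n-8$ for the dimension of the singular set of a Lipschitz minimal graph of this kind. The main step is the construction of a function of the Gauss map that is strictly subharmonic for $n\le7$ and $\La<2$. For $n\ge3$, codimension at least two and $\La>2$, no such function exists.
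\end{abstract}
\maketitle

\section{Introduction}

The Bernstein problem asks when a minimal graph over all of $\R^n$ in $\R^{n+m}$ must be a plane. For $m=1$ this is always so if $n\le7$, by work of Bernstein, Fleming, De Giorgi, Almgren and Simons \cite{ss}, and it fails for $n\ge8$ \cite{bdg}. Under a gradient bound it holds in all dimensions \cite{m}.

For $m\ge2$, graphs of holomorphic functions show that some hypothesis is needed. Let $\la_1\ge\dots\ge\la_n\ge0$ be the singular values of the differential of the graphic function $u$. The \emph{slope} of the graph is $v=\prod_i(1+\la_i^2)^{1/2}$, and its \emph{2-dilation} is the essential supremum of $\la_1\la_2$. Bounded slope implies flatness for $n\le3$ \cite{b,fc}, but not for $n\ge4$, because of the cone of Lawson-Osserman \cite{lo}. That cone has slope $9$ and 2-dilation $5$. Small slope does imply flatness \cite{hjw,jx}, and Jost-Xin-Yang \cite{jxy} reached $v\le3$. Wang \cite{w} treated bounded slope together with 2-dilation less than $1$.

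Ding-Jost-Xin \cite{djx} showed that the slope bound can be dropped altogether. They proved that for $n\le7$ an entire minimal graph with 2-dilation less than $\sqrt2$ is flat, and they left open whether $\sqrt2$ is sharp. Their proof uses the inequality $\Delta\log v\ge\delta|B|^2$, where $B$ is the second fundamental form. This inequality fails beyond $\sqrt2$ when $\la_1$ is large.

We show that $\sqrt2$ is not sharp. Throughout, a \emph{minimal graph} over an open set $\Omega\subset\R^n$, $n\ge2$, is the graph of a locally Lipschitz map $u:\Omega\to\R^m$ that is stationary in $\Omega\times\R^m$.

\begin{thm}\label{main1}
Let $n\le7$, $m\ge1$ and $\La<2$. Every minimal graph over $\Omega$ with 2-dilation at most $\La$ is smooth, and
\[
|B|(x,u(x))\le\frac{C(n,m,\La)}{\operatorname{dist}(x,\partial\Omega)}.
\]
In particular, it is flat if $\Omega=\R^n$.
\end{thm}

The dimension $7$ is optimal by \cite{bdg}. Since $v\ge1+\la_1\la_2$, the theorem contains, in these dimensions, the case $\sup v<3$ of \cite{jxy} as well as the results of \cite{w,djx} just quoted.

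The proof rests on a replacement for $\log v$. Here the constant $2$ is the exact threshold. Let $\mathbb W$ be the set of $n$-planes in $\R^{n+m}$ that are graphs over $\R^n$, and let $\mathbb T_\La\subset\mathbb W$ be the subset where $\la_1\la_2\le\La$. A function on $\mathbb W$ is regarded as a function on a graph through the Gauss map.

\begin{thm}\label{main2}
\begin{enumerate}
\item Let $n\le7$ and $\La<2$. There are $\Phi\in C^\infty(\mathbb W)$ and $\delta>0$ such that
\begin{equation}\label{key}
\Delta\Phi\ge\delta\left(|B|^2+|\nabla\Phi|^2\right)
\end{equation}
on every smooth minimal submanifold with tangent planes in $\mathbb T_\La$.
\item Let $n\ge3$, $m\ge2$ and $\La>2$. There is no $\Phi\in C^2(\mathbb W)$ such that $\Delta\Phi>0$ wherever $B\ne0$, on all such submanifolds.
\end{enumerate}
\end{thm}

In higher dimensions we obtain partial regularity.

\begin{thm}\label{main3}
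For any $n$ and $m$, a minimal graph with 2-dilation less than $2$ is smooth outside a closed set of Hausdorff dimension at most $n-8$. This set is empty if $n\le7$.
\end{thm}

\begin{rem}
We do not determine the optimal constant in Theorem \ref{main1}. For $4\le n\le7$ and $m\ge3$ it lies between $2$ and $5$. Theorem \ref{main2}(2) says only that a larger constant cannot come from a strictly subharmonic function of the Gauss map.
\end{rem}

The function $\Phi$ is a perturbation and reparametrization of a bounded function of the Jordan angles. This function is adapted to the involution $\la\mapsto2/\la$, and the mixed terms in its Laplacian have rank one. The restriction $n\le7$ enters in this algebra and again through Simons' theorem. The passage from \eqref{key} to Theorem \ref{main1} follows the blow-down strategy of \cite{djx}, from which we quote the volume estimate and the multiplicity one lemma. The slicing argument in Appendix II adapts one of Schoen-Simon \cite{sch}, which is also used in \cite{djx}.

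\section{Preliminaries}

We write $(x,y)$ for points of $\R^n\times\R^m$, $\pi(x,y)=x$, and $\mathbf B_r$ for balls in $\R^{n+m}$. Adding zero components to $u$ if necessary, we assume $m\ge n$.

\subsection{Jordan angles and Gauss maps}
Fix a point of a smooth minimal graph $M$. After rotations of $\R^n$ and $\R^m$ we have $Du\,\mathbf E_i=\la_i\mathbf E_{n+i}$ there. Put $\la_a=0$ for $n<a\le m$, and
\[
t_a=\la_a^2,\qquad\theta_a=\arctan\la_a.
\]
We use the tangent and normal frames
\[
e_i=\cos\theta_i\,\mathbf E_i+\sin\theta_i\,\mathbf E_{n+i},\qquad
\nu_a=-\sin\theta_a\,\mathbf E_a+\cos\theta_a\,\mathbf E_{n+a}.
\]
Let $h_{a,ij}=\langle B(e_i,e_j),\nu_a\rangle$, with $h_{a,ij}=0$ if $i>n$ or $j>n$. Let $\mathfrak h$ be the space of all such arrays that are symmetric and trace free in $i,j$.

The function $w=1/v$ is the Jacobian of $\pi$, and it extends continuously to all $n$-planes. It satisfies (see \cite{fc,w} or \cite[Proposition 2.1]{djx})
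\begin{equation}\label{dw}
\Delta w=-w\Big(|B|^2+\sum_{k,\,i\ne j}\la_i\la_j\,(h_{i,jk}h_{j,ik}-h_{i,ik}h_{j,jk})\Big).
\end{equation}
If $\la_1\to\infty$ in $\mathbb T_\La$, then $\la_2\to0$. Hence a plane in the closure of $\mathbb T_\La$ with $w=0$ has the form $H\times\R a$, with $H\subset\R^n$ a hyperplane and $a\in\R^m$ a unit vector. We call such planes \emph{vertical}.

Let $\psi$ be smooth on $[0,1)$ and put
\[
F=\sum_{i=1}^n\psi(\sin^2\theta_i),\qquad g(t)=2\psi'\Big(\frac t{1+t}\Big),\qquad G(t)=\frac{g(t)}{1+t}.
\]
We write $G_a=G(t_a)$, and similarly for other functions of $t$. Square brackets denote divided differences, which are derivatives if the arguments coincide.

\begin{lem}\label{lap}
We have $\nabla_kF=\ell_k(h):=\sum_iG_i\la_ih_{i,ik}$ and $\Delta F=Q(h)$, where
\[
Q(h)=\sum_k\Big(\sum_a\rho_ah_{a,ak}^2+\sum_{a<b}\big(\alpha_{ab}(h_{a,bk}^2+h_{b,ak}^2)+2\beta_{ab}h_{a,bk}h_{b,ak}\big)\Big),
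\]
\[
\rho=(1+t)(G+2tG'),\qquad \beta_{ab}=\la_a\la_b\,g[t_a,t_b],
\]
\[
\alpha_{ab}=\alpha_{ba}=G_a+t_b(1+t_a)G[t_a,t_b].
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto $\R^m$ and $S_{ij}=\langle\Pi e_i,e_j\rangle$. Up to normalization, this is the tensor used in \cite{tw}. It has eigenvalues $s_i=\sin^2\theta_i$, so $F=\tr\psi(S)$ is smooth. Put $\sigma_i=\la_i/(1+t_i)$. Then $\langle\Pi\nu_a,e_i\rangle=\delta_{ai}\sigma_i$ and $\langle\Pi\nu_a,\nu_b\rangle=\delta_{ab}\cos^2\theta_a$. Differentiating, and using the Codazzi equations and minimality, we get
\[
\nabla_kS_{ij}=\sigma_jh_{j,ik}+\sigma_ih_{i,jk},\qquad
\Delta S_{ii}=2\sum_{a,k}(\cos^2\theta_a-s_i)h_{a,ik}^2.
\]
The formula for $\nabla F$ follows. The second derivative formula for trace functions \cite[Chapter V]{bh} gives
\[
\Delta F=\sum_i\psi'(s_i)\Delta S_{ii}+\sum_{i,j,k}\psi'[s_i,s_j](\nabla_kS_{ij})^2,
\]
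and $2\psi'[s_i,s_j]=(1+t_i)(1+t_j)g[t_i,t_j]$. For $a\ne i$ the coefficient of $h_{a,ik}^2$ is therefore
\[
\frac{G_i(1-t_at_i)+t_a(1+t_i)g[t_a,t_i]}{1+t_a}=\alpha_{ia},
\]
because $g[t_a,t_i]=G_i+(1+t_a)G[t_a,t_i]$. The mixed term has coefficient $2\beta_{ai}$. The coefficient of $h_{i,ik}^2$ is $G_i(1-t_i)+2t_ig'(t_i)=\rho_i$.
\end{proof}

The form $Q$ splits into blocks in disjoint sets of variables:
\[
Q=\sum_{a<b<c}Q_{abc}+\sum_jQ_j.
\]
With $x_a=h_{a,bc}$, $x_b=h_{b,ac}$, $x_c=h_{c,ab}$,
\begin{equation}\label{triple}
Q_{abc}=\sum_{\{p,q\}\subset\{a,b,c\}}\big(\alpha_{pq}(x_p^2+x_q^2)+2\beta_{pq}x_px_q\big).
\end{equation}
For fixed $j$, with $z_i=h_{i,ij}$ and $d_i=h_{j,ii}$,
\begin{equation}\label{block}
Q_j=\rho_jz_j^2+\sum_{i\ne j}E_i,\qquad E_i=\alpha_{ij}d_i^2+2\beta_{ij}d_iz_i+(\alpha_{ij}+\rho_i)z_i^2.
\end{equation}
In these variables $\ell_j=\sum_iG_i\la_iz_i$, and minimality reads $z_j+\sum_{i\ne j}d_i=0$.

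\subsection{Varifolds from minimal graphs}
We use the compactness, monotonicity and constancy theorems for stationary integral varifolds, Allard's theorem and Federer's dimension reduction as presented in \cite{s}. We also use Simons' theorem \cite{ss}: a stable minimal cone of dimension $k$ in $\R^{k+1}$, $2\le k\le6$, with smooth connected link is a hyperplane.

Let $\mathcal V_\La$ be the set of nonzero varifold limits of smooth minimal graphs with 2-dilation at most $\La$ over balls $B_{R_i}\subset\R^n$, $R_i\to\infty$. It is closed under translations, dilations and nonzero limits. We quote two results.

\begin{lem}[{\cite[Lemmas 3.1 and 4.2]{djx}}]\label{DJX}
Let $\La>0$.
\begin{enumerate}
\item If $M$ is a minimal graph over $\Omega$ with 2-dilation at most $\La$ and $\mathbf B_{2r}\subset\Omega\times\R^m$, then $\mathcal H^n(M\cap\mathbf B_r)\le C(n,m,\La)r^n$.
\item If the support of $V\in\mathcal V_\La$ is an $n$-plane, then $V$ has multiplicity one.
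\end{enumerate}
\end{lem}

\section{Subharmonic functions of the Gauss map}

We apply Lemma \ref{lap} to two choices of $\psi$, distinguished by superscripts:
\[
\psi^0(s)=\int_0^s\frac{r\,dr}{8-6r},\qquad G^0(t)=\frac t{(1+t)(4+t)},
\]
\[
\psi^1(s)=2s-\frac12\log(1-s),\qquad G^1(t)=\frac{5+t}{1+t}.
\]
Thus $F^1=\log v+2\sum_i\sin^2\theta_i$. The next lemma is the algebraic core of the paper. It is proved in Appendix I.

\begin{lem}\label{alg}
Let $n\le7$, $\La<2$, $t_1t_2\le\La^2$ and $h\in\mathfrak h$.
\begin{enumerate}
\item Suppose that $t_1\le2$ or $\ell^0(h)=0$. Then $Q^0(h)\ge0$. If equality holds, then $h_{a,ij}=0$ whenever $t_a+t_i+t_j>0$.
\item There is $c_*=c_*(\La)>0$ such that for $t_1\ge8$
\[
Q^0(h)\ge\sum_j\Big(c_*\sum_{l\ge2}t_lh_{l,lj}^2-h_{1,1j}^2\Big).
\]
\end{enumerate}
\end{lem}

The form $Q^0$ degenerates when singular values tend to $0$ or $\infty$. A small multiple of $F^1$ repairs this.

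\begin{proof}[Proof of Theorem \ref{main2}(1)]
For $0<\ep\le1$ put $F=F^0+\ep F^1$, with associated forms $Q$ and $\ell$. We consider only $t$ with $t_1t_2\le\La^2$.

\emph{Step 1: large $t_1$.} The coefficients of $Q^1$ are
\[
\alpha_{ab}=1+\frac{4(1-t_at_b)}{(1+t_a)(1+t_b)},\qquad\beta_{ab}=\la_a\la_b,\qquad\rho=5+t-\frac{8t}{1+t}.
\]
Let $t_1\to\infty$ and $l,l'\ge2$. Then, uniformly, $\alpha_{1l}\to1$, $\alpha_{ll'}\to5$, $\beta_{ll'}\to0$ and $\rho_l\to5$. Also $\beta_{1l}\le2$ and $\rho_1\ge t_1-3$. The forms
\[
d^2+2\beta dz+6z^2,\qquad 2x_1^2+6x_b^2+6x_c^2+2\beta x_1x_b+2\beta'x_1x_c
\]
are uniformly positive definite for $\beta,\beta'\in[0,2]$. So \eqref{triple} and \eqref{block} give $T\ge8$ and $c>0$ such that
\begin{equation}\label{Q1}
Q^1(h)\ge c\Big(|h|^2+t_1\sum_jh_{1,1j}^2\Big)\qquad\text{for }t_1\ge T.
\end{equation}

For $l\ge2$ we have $G^0_l\le G^0(4/t_1)=G^0_1$ and $G^1_l\le5G^1_1$. Hence $\ell(h)=0$ implies
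\[
\la_1|h_{1,1j}|\le5\sum_{l\ge2}\la_l|h_{l,lj}|,\qquad
h_{1,1j}^2\le\frac{150}{t_1}\sum_{l\ge2}t_lh_{l,lj}^2.
\]
Take $T\ge150/c_*$. Then $Q^0\ge0$ on $\ker\ell$ by Lemma \ref{alg}(2). So $Q$ is positive definite on $\ker\ell\subset\mathfrak h$ for all $t_1\ge T$ and all $\ep$.

\emph{Step 2: bounded $t_1$.} We claim that for small $\ep$ the same holds for all $t_1\le T$. Otherwise there are $\ep_k\to0$, $t^k\to t$ and unit vectors $h^k\to h$ in $\mathfrak h$ such that, at $t^k$,
\[
(\ell^0+\ep_k\ell^1)(h^k)=0,\qquad (Q^0+\ep_kQ^1)(h^k)\le0.
\]
In the limit $\ell^0(h)=0$ and $Q^0(h)\le0$. By Lemma \ref{alg}(1), $h$ involves only indices $a$ with $t_a=0$. For such indices the coefficients of $Q^0$ vanish, while those of $Q^1$ are $\alpha=\rho=5$ and $\beta=0$. So $h$ lies in the kernel of the bilinear form $Q^0$ at $t$, and $Q^1(h)=5$.

If $t_1<2$, then $Q^0(h^k)\ge0$ for large $k$. If $t_1\ge2$, then $\ell^0:\mathfrak h\to\R^n$ is onto at $t$, as one sees by varying $h_{1,1j}$, and compensating with $h_{1,22}$ when $j=1$. Since $\ell^0(h^k)=O(\ep_k)$, there are $r^k\in\mathfrak h$ with $|r^k|=O(\ep_k)$ and $\ell^0(h^k+r^k)=0$. Then
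\[
0\le Q^0(h^k+r^k)=Q^0(h^k)+o(\ep_k).
\]
In both cases $(Q^0+\ep_kQ^1)(h^k)\ge\ep_k(5-o(1))>0$, a contradiction. We fix $\ep$ as in the claim.

\emph{Step 3: reparametrization.} For $t_1\ge T$ we have $|\ell(h)|^2\le C(|h|^2+t_1\sum_jh_{1,1j}^2)$. By \eqref{Q1} and Lemma \ref{alg}(2), there are $T_1\ge T$ and $\delta_1>0$ such that
\[
Q\ge\delta_1(|h|^2+|\ell|^2)\qquad\text{for }t_1\ge T_1.
\]
On the compact set $t_1\le T_1$, the form $Q$ is positive definite on $\ker\ell$. After decreasing $\delta_1$, there is therefore $K_0$ with
\[
Q+K_0|\ell|^2\ge\delta_1(|h|^2+|\ell|^2)\qquad\text{for }t_1\le T_1.
\]
On this set $0\le F\le A$ for some $A$. Choose a smooth convex $\chi$ on $[0,\infty)$ with $1\le\chi'\le C$ and $\chi''\ge K_0\chi'$ on $[0,A]$. Then $\Phi=\chi(F)$ satisfies
\[
\Delta\Phi=\chi'Q+\chi''|\ell|^2\ge\delta_1\chi'\big(|B|^2+|\nabla F|^2\big),
\]
and \eqref{key} follows.
\end{proof}

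\begin{proof}[Proof of Theorem \ref{main2}(2)]
Consider the 2-jet with $t=(2,2,0,\dots,0)$, $h_{1,23}=1$, $h_{2,13}=-1$, and all other independent components zero. By the Cauchy-Kovalevskaya theorem it is the jet of a local minimal graph. Near the given point this graph has 2-dilation less than $\La$. For every $\psi$, Lemma \ref{lap} gives $\nabla F=0$ at that point and, with $G,G'$ evaluated at $2$,
\[
\Delta F=2(\alpha_{12}-\beta_{12})+\alpha_{13}+\alpha_{23}=2\big(G+6G'-2G-6G'\big)+2G=0.
\]
Hence every polynomial in the functions $\tr(Du^TDu)^k$ has zero Laplacian there. These are all the $O(n)\times O(m)$-invariant polynomials in $Du$. By approximation, every invariant $C^2$ function has zero Laplacian there. If $\Phi$ existed, its average over $O(n)\times O(m)$ would have positive Laplacian there, a contradiction.
\end{proof}

\section{Regularity of Lipschitz minimal graphs}

\begin{proof}[Proof of Theorem \ref{main3}]
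Let $\La<2$ bound the 2-dilation, and let $V$ be an iterated tangent cone of the graph. It is supported on a Lipschitz graph, and almost all of its tangent planes lie in a compact subset of $\mathbb T_\La$. The identity $\int\varphi(x)\,w\,d\|V\|=\int\varphi\,dx$ holds for graphs and passes to limits, so $V$ has multiplicity one.

By Allard's theorem and dimension reduction, it suffices to prove that $V$ is a plane when $V=C\times L$. Here $L$ is a linear subspace, and $C\subset L^\perp$ is a cone of dimension $k\le7$ that is smooth away from $0$. If $k=1$, then $C$ consists of two rays, and these are opposite by stationarity.

Let $k\ge2$. The $k$-plane $P_0=\R^n\cap\pi(L)^\perp$ lies in $L^\perp$. At a regular point, the orthogonal projection $P_0\to TC$ is the restriction of the orthogonal projection $\R^n\to TV$. By interlacing of singular values, the two largest Jordan angles between $TC$ and $P_0$ are at most $\theta_1$ and $\theta_2$, respectively. So Theorem \ref{main2}(1) applies to $C\subset L^\perp$, with reference plane $P_0$. The function $\Phi$ is homogeneous of degree zero on $C$. Integrating \eqref{key} over the link gives $B=0$. The link is connected, so $C$ is a plane.
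\end{proof}

\section{Minimal cones from minimal graphs}

In this section $n\le7$ and $\La<2$. Let $M$ be a smooth minimal graph with 2-dilation at most $\La$. Multiply \eqref{key} by $\varphi^2$ and integrate by parts. The term $|\nabla\Phi|^2$ absorbs the mixed term, and we get
\[
\int_M|B|^2\varphi^2\le\delta^{-2}\int_M|\nabla\varphi|^2
\]
for compactly supported $\varphi$. With Lemma \ref{DJX}(1), this gives
\begin{equation}\label{L2}
\int_{M\cap\mathbf B_r}|B|^2\le Cr^{n-2}\qquad\text{if }\mathbf B_{4r}\subset\Omega\times\R^m.
\end{equation}

The following lemma is a local form of \cite[Lemma 4.1 and Theorem 4.1]{djx}.

\begin{lem}\label{comp}
Let $M_i\to V\in\mathcal V_\La$, and let $N$ be a component of the set of regular multiplicity one points of $V$. Then $w>0$ on $N$ or $w\equiv0$ on $N$. In the second case there are $y_0\in\R^m$ and a unit vector $a\in\R^m$ such that $N$ is a stable minimal hypersurface of $\R^n\times(y_0+\R a)$, and $a$ is everywhere tangent to $N$.
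\end{lem}

\begin{proof}
By Allard's theorem, $M_i\to N$ smoothly with multiplicity one on compact subsets of $N$. By \eqref{dw}, $\Delta w_i=-q_iw_i$ with $|q_i|\le C|B_i|^2$. The alternative follows from Harnack's inequality.

Let $w\equiv0$. All tangent planes of $N$ are vertical, so the projections to $\R^n$ and $\R^m$ have constant ranks $n-1$ and $1$. Hence $N$ is locally the product of a hypersurface in $\R^n$ and a curve in $\R^m$. By minimality the curve is straight. As $N$ is connected, this determines $a$ and $y_0$.

The second fundamental form of $N$ takes values in $\R^n$. For $j\ge2$ the normals $\nu_j$ of $M_i$ approach $\R^m$, so the components $h_{j,kl}$ tend to zero. Each term of the sum in \eqref{dw} contains such a factor, and therefore $q_i\to|B|^2$. After normalization at one point, a subsequence of $w_i$ converges to a positive solution of $\Delta\phi+|B|^2\phi=0$ on $N$. So $N$ is stable.
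\end{proof}

\begin{thm}\label{cone}
Every cone in $\mathcal V_\La$ is a plane of multiplicity one.
\end{thm}

\begin{proof}
Suppose not. Among the counterexamples choose $V=\lim M_i$ whose subspace $L$ of translation invariance has the largest dimension, say $n-k$. By the constancy theorem and Lemma \ref{DJX}(2), $k\ge1$. A tangent cone at a point of $\spt V\setminus L$ belongs to $\mathcal V_\La$ and has a larger invariance subspace. So $V$ is regular with multiplicity one away from $L$, and the convergence is smooth there. Lemma \ref{cross} in Appendix II excludes $k=1$. Thus $k\ge2$.

Let $N=(C\setminus\{0\})\times L$ be a component of $\spt V\setminus L$. We show that $C$ is flat. If $w>0$ on $N$, this follows by integrating \eqref{key} over the link of $C$. Otherwise Lemma \ref{comp} applies with $y_0=0$, and there are two cases.
\begin{itemize}
\item If $a\in L$, then $k\le n-1\le6$. The cone $C$ is a stable hypercone, as one sees by testing the stability of $N$ with slowly varying cutoffs along $L$. By Simons' theorem it is flat.
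\item If $a\notin L$, the component $a'\ne0$ of $a$ in $L^\perp$ is everywhere tangent to $C\setminus\{0\}$. So $C$ contains the line $p+\R a'$ for each $p\in C\setminus\R a'$. By density, $C$ is invariant under translation by $a'$. Then $C$ is regular at $0$, hence flat.
\end{itemize}
Therefore $V$ is a union of at least two planes, any two of which meet exactly in $L$. Let $P,P'$ be two of them.

Suppose $w(P)>0$. Since $\dim\pi(P')\ge n-1>\dim L$, there is $X'\in P'$ with $\pi(X')\notin\pi(L)$. Let $X\in P$ satisfy $\pi(X)=\pi(X')$. Then $X\notin L$ and $X\ne X'$. For large $i$, the part of $M_i$ near $X$ projects onto a fixed neighborhood of $\pi(X)$. Points of $M_i$ tending to $X'$ project into the same neighborhood. This is impossible for a graph.

So $P=H\times\R a$ and $P'=H'\times\R a'$. As $\dim(P\cap P')\le n-2$, we have $H\ne H'$ and $a\ne\pm a'$. Consider the level set $\{y\cdot a=1\}$ of $M_i$ near $(0,a)$, and the level set $\{y\cdot a'=1\}$ near $(0,a')$. Their projections converge in $C^1$ to neighborhoods of $0$ in $H$ and $H'$. These are transversal, so the projections intersect for large $i$. Again $M_i$ is not a graph, a contradiction.
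\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Smoothness follows from Theorem \ref{main3}. Suppose that the estimate fails. After translating and rescaling, we obtain smooth minimal graphs $M_i\ni0$ over $B_{R_i}$, $R_i\to\infty$, with 2-dilation at most $\La$ and $|B_i|(0)=1$. By Lemma \ref{DJX}(1), a subsequence converges to some $V\in\mathcal V_\La$ with $0\in\spt V$.

A tangent cone of $V$ at infinity belongs to $\mathcal V_\La$. By Theorem \ref{cone} it has density one, so by monotonicity $V$ is a plane of multiplicity one. Allard's theorem now gives $|B_i|(0)\to0$, a contradiction.
\end{proof}

\section{Appendix I}

We prove Lemma \ref{alg} and omit the superscript $0$. Put
\[
\mu=\frac{2\sqrt t}{4+t},\qquad\kappa=\frac{4(1+t)}{4+t},\qquad\eta=\frac{t(2-t)}{4+t}.
\]
Here $g=t/(4+t)$, and direct computation gives
\begin{equation}\label{coef}
\alpha_{ab}=G_a+G_b\frac{4-t_at_b}{4+t_a},\quad\beta_{ab}=\mu_a\mu_b,\quad\rho=G(3+\eta),\quad\mu^2=\kappa G.
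\end{equation}
The function $\kappa$ is increasing, $G$ is increasing on $[0,2]$, and $G(4/t)=G(t)$. For $a\ne b$ we have $t_at_b<4$, and hence
\[
\alpha_{ab}\ge\max(G_a,G_b),\qquad\kappa_a\kappa_b<4.
\]
When $t_1>2$ we put
\[
\tau=\frac4{t_1},\qquad K=\frac{2(1+\tau)}{2-\tau}=\frac{4+t_1}{t_1-2}.
\]
Then $t_l<\tau<2$ for $l\ge2$, and $G_1=G(\tau)$.

\begin{lem}\label{A1}
For $a<b<c$, the form $Q_{abc}$ is zero if $t_a=0$, and positive definite if $t_a>0$.
\end{lem}

\begin{proof}
The first claim is clear from \eqref{coef}. Let $t_a>0$. Since $\beta$ has rank one,
\[
Q_{abc}=(\mu_ax_a+\mu_bx_b+\mu_cx_c)^2+r_ax_a^2+r_bx_b^2+r_cx_c^2,
\]
where $r_a=\alpha_{ab}+\alpha_{ac}-\mu_a^2$, and similarly for $b,c$. We have $2G-\mu^2=\mu^2\frac{2-t}{2(1+t)}$ and $\alpha_{ab}>G_b$. Hence
\begin{gather*}
r_a\ge\mu_a^2\frac{2-t_a}{2(1+t_a)},\\
r_b>\mu_b^2\frac{2-t_b}{2(1+t_b)}+\mu_c^2\frac{(4+t_c)(4-t_bt_c)}{4(1+t_c)(4+t_b)},
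\end{gather*}
and the last inequality also holds with $b,c$ interchanged. If $t_a\le2$, then $r_a\ge0$ and $r_b,r_c>0$.

If $t_a>2$, then $a=1$ and $r_1\ge-\mu_1^2/(K+1)$. The two fractions in the bound for $r_b$ are decreasing in $t_b$ and $t_c$. At $t_b=t_c=\tau$ they equal $1/K$ and $\frac{4-\tau^2}{4(1+\tau)}\ge1/K$. So
\[
r_b,\,r_c>(\mu_b^2+\mu_c^2)/K.
\]
Put $\xi=\mu_1x_1$ and $\zeta=\mu_bx_b+\mu_cx_c$. By the Cauchy inequality,
\[
Q_{1bc}\ge(\xi+\zeta)^2+\frac{\zeta^2}K-\frac{\xi^2}{K+1}\ge0,
\]
and the first inequality is strict unless $x_b=x_c=0$.

In both cases $Q_{abc}\ge0$, and equality forces $x_b=x_c=0$. Then $Q_{abc}=(\alpha_{ab}+\alpha_{ac})x_a^2$, so $x_a=0$.
\end{proof}

We turn to $Q_j$. By \eqref{coef}, $G_jd_i^2+2\beta_{ij}d_iz_i+\kappa_i\kappa_jG_iz_i^2$ is a square. Since $\alpha_{ij}\ge G_j$, we get
\begin{equation}\label{ci}
Q_j\ge\sum_ic_iz_i^2,
\end{equation}
where $c_j=\rho_j$ and
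\[
c_i=(\alpha_{ij}-G_i)+G_i(4+\eta_i-\kappa_i\kappa_j)\qquad(i\ne j).
\]
Note that $c_i\ge0$ if $t_i\le2$, and $c_i>0$ if $0<t_i\le2$. Always $c_1\ge G_1\eta_1\ge-1$.

\begin{lem}\label{A2}
Suppose that $t_1\le2$ or $\ell_j=0$. Then $Q_j\ge0$, and equality forces $z_i=0$ whenever $t_i>0$.
\end{lem}

\begin{proof}
If $t_1\le2$, this follows from \eqref{ci}. The same is true if $j=1$ and $2<t_1\le6$, since then $\rho_1>0$. Two cases remain.

\emph{Case 1: $j\ne1$ and $t_1>2$.} Let $\sum'$ denote summation over $l\ge2$ with $t_l>0$, and put $\sigma=\sum'G_l^2t_l/c_l$. From $\ell_j=0$ and the Cauchy inequality,
\[
G_1^2t_1z_1^2\le\sigma\sum\nolimits'c_lz_l^2.
\]
Since $c_1\ge G_1\eta_1=-G_1t_1/K$, it follows that
\[
Q_j\ge\Big(1-\frac\sigma{KG_1}\Big)\sum\nolimits'c_lz_l^2.
\]
So it suffices to prove $\sigma<KG_1$.

If $t_j=0$, then $\kappa_j=1$ and $c_l\ge2G_l$ in $\sum'$. There are at most six terms, so $\sigma\le3\tau G_1<KG_1$.

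Let $t_j>0$. The function $4+\eta(t)-\kappa(t)\kappa(\tau)$ has derivative
\[
\frac{8-8t-t^2-12\kappa(\tau)}{(4+t)^2}<0.
\]
Hence $c_l\ge\gamma G_l$ for $l\ne1,j$, where
\[
\gamma=4+\eta(\tau)-\kappa(\tau)^2=\frac{(2-\tau)(24+16\tau+\tau^2)}{(4+\tau)^2}.
\]
At most five such $l$ have $t_l>0$, because $n\le7$. Also $c_j\ge3G_j$. Thus $\sigma\le\tau G_1(5/\gamma+1/3)$, and
\[
K-\tau\Big(\frac5\gamma+\frac13\Big)=\frac{72+12\tau-7\tau^2-\tau^3}{3(24+16\tau+\tau^2)}>0.
\]

\emph{Case 2: $j=1$ and $t_1>6$.} Here we also use the trace condition. For $2\le l\le n$ put
\[
\omega=G_l/G_1\in[0,1),\qquad p=\beta_{1l}/G_1,\qquad q_l=\omega\la_1\la_l.
\]
Then $p^2=\kappa_1\kappa_l\omega\le4\omega$. As $\alpha_{1l}\ge G_1$ and $\rho_l\ge3G_l$,
\begin{equation}\label{El}
E_l\ge G_1\big((d_l+pz_l)^2+(1-\omega)z_l^2\big).
\end{equation}
Moreover,
\[
p=\la_1\la_l\,\frac{4+\tau}{4+t_l}\ge q_l.
\]
On $(0,2/3]$ we have $tG'/G=\frac{4-t^2}{(1+t)(4+t)}\ge\frac13$. So $t_l/\tau\ge\omega^3$, and $q_l=2\omega\sqrt{t_l/\tau}\ge2\omega^{5/2}$. Therefore
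\[
0\le p-q_l\le2\sqrt\omega\,(1-\omega^2),\qquad(p-q_l)^2\le16\omega(1-\omega)^2\le4(1-\omega).
\]
With \eqref{El} and the Cauchy inequality, this gives
\[
G_1(d_l+q_lz_l)^2\le5E_l.
\]
The condition $\ell_1=0$ reads $t_1z_1+\sum_lq_lz_l=0$. Adding $z_1+\sum_ld_l=0$, and using that there are at most six terms, we get
\[
G_1(1+t_1)^2z_1^2=G_1\Big(\sum_l(d_l+q_lz_l)\Big)^2\le30\sum_lE_l.
\]
Now $\rho_1=-G_1(t_1^2-5t_1-12)/(4+t_1)$, and
\[
(1+t)^2(4+t)-30(t^2-5t-12)=t\big((t-12)^2+15\big)+364>0.
\]
Hence $Q_1\ge c\sum_lE_l$ for some $c>0$. If $Q_1=0$, then \eqref{El} gives $z_l=0$ for $l\ge2$, and $z_1=0$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
(1) Nonnegativity follows from Lemmas \ref{A1} and \ref{A2}. In the case of equality, $z_i=0$ in every block $Q_j$ whenever $t_i>0$. The block then reduces to $\sum_{i\ne j}\alpha_{ij}(d_i^2+z_i^2)$, and $\alpha_{ij}>0$ if $t_i+t_j>0$. Together with Lemma \ref{A1}, this proves the assertion.

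(2) Let $t_1\ge8$ and $l\ge2$, so that $t_l\le1/2$, $\kappa_l\le4/3$ and $G_l\ge t_l/18$. If $j\ne1$, then $c_l\ge G_l$. If $j=1$, then
\[
c_l\ge\alpha_{1l}-G_l=G_1\frac{4-t_1t_l}{4+t_l}\ge\frac{4-\La^2}6\,G_l.
\]
The assertion follows from \eqref{ci}, $c_1\ge-1$ and Lemma \ref{A1}.
\end{proof}

\section{Appendix II}

In higher codimension two sheets can pass each other without meeting. The slicing argument of \cite{sch} therefore has to be supplemented by the graph property and by a flux identity.

\begin{lem}\label{cross}
Let $n\le7$, $\La<2$ and $M_i\to V\in\mathcal V_\La$. Suppose that $V$ is a union of half-planes of multiplicity one with a common $(n-1)$-dimensional boundary subspace $L$. Then $V$ is a plane.
\end{lem}

\begin{proof}
Suppose not. We choose a linear map $\Theta:\R^{n+m}\to\R^{n-1}$ that is an isomorphism on $L$, and a seminorm $d$ that vanishes on $L$ and is positive on $\spt V\setminus L$.

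(a) If $\pi$ is injective on $L$, we may assume $\pi(L)=\{x_1=0\}$. Let $\Theta=(x_2,\dots,x_n)=:x'$ and $d=\operatorname{dist}(\cdot,L)$.

(b) Otherwise $L$ contains a unit vector $a\in\R^m$. Each half-plane then lies in a vertical plane $H\times\R a$, and $L=L_0\times\R a$ with $\dim L_0=n-2$. Write $x=x^0+x^\perp\in L_0\oplus L_0^\perp$. Let $\Theta=(x^0,y\cdot a)$ and $d=|x^\perp|$.

\emph{Step 1: a good slice.} Fix $R$ with $\spt V\cap\{|\Theta|\le1,d\le1\}\subset\mathbf B_{R/2}$. For $0<r<1$ put
\[
U_i=M_i\cap\mathbf B_R\cap\{|\Theta|\le1,\ d\le r\}.
\]
The supports converge locally in Hausdorff distance, and the convergence is smooth away from $L$. So for large $i$ and almost every $|z|<1$, the slice $U_i\cap\Theta^{-1}(z)$ is a compact $1$-manifold. It has exactly one boundary point near each half-plane, and that point lies on $\{d=r\}$. The arcs of the slice thus pair off the half-planes.

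For large $i$ we have $\mathcal H^n(U_i)\le Cr$. By the co-area formula and \eqref{L2},
\[
\int_{|z|<1}\int_{U_i\cap\Theta^{-1}(z)}|B|\,d\mathcal H^1dz\le C\int_{U_i}|B|\le C\sqrt r.
\]
Fix $r$ small. For each large $i$ there is then a slice along whose arcs the tangent plane of $M_i$ varies by less than half the distance between any two distinct tangent planes of $V$. Each of its arcs must join the two halves of one plane. So $V$ is a union of at least two planes. Let $P,P'$ be two of them, with corresponding arcs $\Gamma,\Gamma'$.

\emph{Step 2: case (b).} As $M_i$ is a graph, $x^\perp$ maps the slice injectively into the disc of radius $r$ in the $2$-plane $L_0^\perp$. The endpoints of $\Gamma$ and $\Gamma'$ go to points of the boundary circle close to the ends of two different diameters. So the two images intersect, a contradiction.

\emph{Step 3: case (a).} The slice lies over a line parallel to $\mathbf E_1$, so $x_1$ has disjoint ranges on $\Gamma$ and $\Gamma'$. For a plane with $w>0$, the range on its arc contains a fixed neighborhood of $0$. For a vertical plane, the values at the endpoints tend to $0$. Hence both planes are vertical:
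\[
P=H\times\R a,\qquad P'=H\times\R a',\qquad H=\{x_1=0\},\qquad a\ne\pm a'.
\]

Let $u$ be the graphic function of $M_i$, and consider, as in \cite[\S3]{djx}, the matrix field
\[
Y=v\,Du\,(I+Du^TDu)^{-1}.
\]
Its rows are divergence free by the minimal surface system. It has the same singular directions as $Du$, with singular values $v\la_k/(1+t_k)$. These are uniformly bounded because $\la_1\la_2<2$, and $v\la_1/(1+t_1)\to1$ as $\la_1\to\infty$.

Near $(0,a)$ the graphs $M_i$ converge smoothly to $P$. The level set $\{y\cdot a=1\}$ of this piece projects to a hypersurface $x_1=f_i(x')$, with $f_i\to0$ in $C^1$ on a fixed ball. On this hypersurface $\la_1\to\infty$, and the first singular directions tend to $\pm\mathbf E_1$ and $\pm a$. So $Y\mathbf E_1\to\pm a$ uniformly there, with a fixed sign along a subsequence.

Let $\varphi(x')$ be smooth, supported in a small ball, with integral one. Apply the divergence theorem to $\varphi Y$ between $\{x_1=0\}$ and $\{x_1=f_i\}$. Since $Y$ is bounded, we obtain
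\[
\int\varphi(x')\,Y(0,x')\mathbf E_1\,dx'\longrightarrow\pm a.
\]
The same argument near $(0,a')$ shows that this limit is $\pm a'$. This contradicts $a\ne\pm a'$.
\end{proof}

\end{document}
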